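\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\paper{The free-energy of a protein folding model with random interactions and a general native structure}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I study the Wako-Sait\^{o}-Mu\~{n}oz-Eaton model with independent and identically distributed contact energies on a general native structure. If the $n$ native contacts can all be broken by unfolding $p$ of the $N$ peptide bonds, the logarithm of the partition function is given by an explicit formula, up to an error of optimal order $\sqrt{pn}$. At bounded contact density, disorder leaves the free-energy unchanged for all values of the parameters if and only if $p=o(N)$. The $\beta$-hairpin, which was solved earlier, has $p=1$. For extensive $p$, the free-energy is reduced to finite blocks and a deterministic maximization. Finally, Gaussian disorder is shown to suppress the latent heat whenever the density of contacts longer than $L$ decays fast enough, and the threshold $L^{-1/2}$ is shown to be sharp.
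\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the effect of quenched disorder on a simplified model of protein folding. Zamparo \cite{Z} solved the model for one native structure, the ideal $\beta$-hairpin, and found that random contact energies change neither the free-energy nor the first order character of the transition. He also pointed out the lack of general results for long-range, many-body interactions of this kind. My purpose is to provide such results.

The model is due to Wako and Sait\^{o} \cite{WS} and to Mu\~{n}oz, Eaton and co-workers \cite{ME1,ME2}, and is known as the WSME model. Each peptide bond is either native or unfolded, and a native contact contributes to the energy only when all the bonds it spans are native.

For a finite chain with given energies, the partition function can be computed by a transfer matrix \cite{BP}. The thermodynamic limit has been analysed for particular structures without disorder \cite{FBM,Lee} and for translation invariant deterministic energies, which lead to a renewal model \cite{Z2}. Heterogeneous native energies have been treated by approximate free-energy functionals \cite{PO}. The rigorous theory of rounding by disorder \cite{AW,GT,Lac} assumes translation invariance, which a native structure does not have. To my knowledge, \cite{Z} remains the only rigorous solution of the WSME model with random energies.

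Here that result is extended in four steps.
\begin{enumerate}
\item For every native structure and every finite size, an explicit formula gives the free-energy with an error controlled by the number $p$ of bonds needed to break all contacts. The order of the error is optimal (theorem 1).
\item Disorder is irrelevant to the free-energy if and only if $p$ is subextensive. Only a finite mean is required of the energies, in place of the exponential moments of \cite{Z} (theorem 2).
\item For extensive $p$, the free-energy reduces to that of blocks of bounded size and to a deterministic maximization (theorem 3).
\item The first order transition does not always survive. A general condition excludes a latent heat (theorem 4), and a family of branched hairpins shows that its exponent is sharp (theorem 5).
\end{enumerate}
Some of the tools are borrowed. The balanced loads that enter the formula come from combinatorial optimization \cite{Fu,Ha,YDS,AS}. The exponent $1/2$ is the one suggested by the Imry-Ma argument \cite{IM}, and Lacoin \cite{Lac} established the analogous threshold for pinning models with stretched exponential tails. The recursion for branched hairpins is a relative of that of Derrida and Retaux \cite{DR}.

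Section \ref{model} defines the model and two geometric quantities. Section \ref{free} derives the formula, and Section \ref{self} proves self-averaging and the criterion for irrelevance. Short contacts are treated in Section \ref{short} and the order of the transition in Section \ref{order}. Section \ref{conclusions} contains the conclusions.

\section{The model}
\label{model}

Consider a chain of $N$ peptide bonds, with $m_k=1$ if bond $k$ is native and $m_k=0$ if it is unfolded. A {\it contact} is an interval $c=\{i,\ldots,j\}$ of bonds with $i<j$, and $|c|$ is its length. It is formed if $X_c(m)\doteq\prod_{k\in c}m_k$ equals 1, and broken otherwise. A native structure is specified by its {\it contact map}, a set $\C$ of $n$ contacts. The partition function is
\begin{equation}
Z=\sum_{m\in\{0,1\}^N}\exp\biggl[\beta\sum_{c\in\C}\epsilon_cX_c(m)-q\sum_{k=1}^Nm_k\biggr],
\end{equation}
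where $\beta>0$ is the inverse temperature and $q\in\mathbb{R}$ is the entropic cost of a native bond. Thermal averages are denoted by $\langle\cdot\rangle$.

The energies $\epsilon_c$ are independent, with a common law $P$ of finite mean $\mu$ and variance $\sigma^2\leq\infty$. The pure model has $\epsilon_c=\mu$ for all $c$, and partition function $\bar Z$. I set
\begin{equation}
\fl f_N=-\frac{1}{N}\E[\log Z],\quad \bar f_N=-\frac{1}{N}\log\bar Z,\quad
\lambda=\log(1+\rme^q),\quad \Theta(x)=\max\{x,0\}.
\end{equation}

For a set $U$ of bonds, $n(U)$ is the number of contacts contained in $U$. Thermodynamic limits are taken along an arbitrary sequence of maps with $N\to\infty$ such that, for a constant $\kappa$,
\begin{equation}
n(I)\leq\kappa|I|\quad\mbox{for every interval }I.
\label{sparse}
\end{equation}
This holds if each bond is the left end of at most $\kappa$ contacts, as excluded volume requires. The letter $K$ denotes constants independent of the size, which may change from line to line and are bounded on compact sets of $\beta>0$.

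Two standard facts are used repeatedly. First, $\log Z$ is convex in the energies and $0\leq\partial\log Z/\partial\epsilon_c\leq\beta$, so that deleting a contact changes $\log Z$ by at most $\beta|\epsilon_c|$. Second, by the Efron-Stein inequality \cite{St}, a function of $n$ energies that is $\beta$-Lipschitz in each of them has variance at most $\beta^2\sigma^2n$.

The first geometric quantity is the {\it piercing number} $p$, the smallest size of a set of bonds that meets every contact.

\medskip\noindent
{\bf Proposition 1.} {\it The number $p$ equals the largest number of pairwise disjoint contacts. If $n_{\leq L}$ is the number of contacts of length at most $L\in\mathbb{N}$, then}
\begin{equation}
n_{\leq L}/L^2\leq p\leq n_{\leq L}+N/L.
\end{equation}
{\it In particular, $p=o(N)$ if and only if $n_{\leq L}=o(N)$ for every fixed $L$.}

\medskip\noindent
{\bf Proof of Proposition 1.} Select a contact with leftmost right end, mark that end, discard the contacts containing the mark, and repeat. The selected contacts are disjoint and the marks meet all contacts. Since disjoint contacts need distinct marks, the first claim follows. Next, a bond lies in at most $L^2$ contacts of length at most $L$, and every longer contact contains a multiple of $L$. These two remarks give the two inequalities.

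\medskip
To define the second quantity, let each contact distribute a unit mass among its bonds. That is, choose $\theta_{ck}\geq0$ for $k\in c$ with $\sum_{k\in c}\theta_{ck}=1$, and put $r_k=\sum_{c\ni k}\theta_{ck}$. The {\it loads} $r_1,\ldots,r_N$ are the values that minimize $\sum_kr_k^2$. They are unique by strict convexity and depend only on the contact map. They coincide with the optimal speeds of the scheduling problem in \cite{YDS}, and can be found by repeatedly removing a densest interval. I denote their empirical distribution by $\rho_N=N^{-1}\sum_k\delta_{r_k}$.

\section{The free-energy}
\label{free}

The calculation rests on three properties, which I prove first. None of them requires (\ref{sparse}). The first is a known characterization of loads \cite{Fu,Ha,AS}, whose proof is included for completeness.

\medskip\noindent
{\bf Proposition 2.} {\it For every real $x$ and every $\lambda\geq0$,}
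\begin{equation}
\max_U\,[x\,n(U)-\lambda|U|]=\sum_{k=1}^N\Theta(xr_k-\lambda).
\end{equation}
{\it Moreover, $\max_kr_k$ is the maximum of $n(I)/|I|$ over the intervals $I$.}

\medskip\noindent
{\bf Proof of Proposition 2.} A contact contained in $U$ places all its mass in $U$, so $n(U)\leq\sum_{k\in U}r_k$. At the minimum, $\theta_{ck}>0$ implies $r_l\geq r_k$ for all $l\in c$, because otherwise moving some mass from $k$ to $l$ would lower the sum of squares. Hence a contact that gives mass to a level set $U=\{k:r_k>r\}$ is contained in $U$, and $n(U)=\sum_{k\in U}r_k$ for such a set. Taking $r=\lambda/x$ proves the identity for $x>0$. For $x\leq0$ both sides vanish. For the last claim, take the level set of the largest load and note that $n(U)$ is additive over the maximal intervals of $U$.

\medskip
Now fix a set of $p$ bonds meeting all contacts, and assign each contact to one of these bonds that it contains. Let $\C_z$ be the set of the $n_z$ contacts assigned to $z$. By the Cauchy-Schwarz inequality,
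\begin{equation}
\sum_z\sqrt{n_z}\leq\sqrt{pn}.
\label{CS}
\end{equation}
Which contacts of $\C_z$ are formed depends only on the native stretch through $z$. This observation controls both the disorder and the entropy.

\medskip\noindent
{\bf Proposition 3.} {\it The variable $W\doteq\max_m|\sum_c(\epsilon_c-\mu)X_c(m)|$ satisfies $\E[W^2]\leq16\sigma^2pn$.}

\medskip\noindent
{\bf Proof of Proposition 3.} Fix $z$. For $0\leq u,v\leq N$, let $M_{uv}$ be the sum of $\epsilon_c-\mu$ over the contacts $c\in\C_z$ contained in $[z-u,z+v]$. For every $m$, the contribution of $\C_z$ to the sum in $W$ is either zero or one of the $M_{uv}$.

For each $u$, $M_{uv}$ is a martingale in $v$ for the filtration generated by the energies of the contacts of $\C_z$ with right end at most $z+v$. Thus $\max_u|M_{uv}|$ is a submartingale in $v$. Also, $M_{uN}$ is a martingale in $u$. Applying Doob's inequality twice, as in \cite{Wi}, gives
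\begin{equation}
\E\bigl[\max_{u,v}M_{uv}^2\bigr]\leq4\,\E\bigl[\max_uM_{uN}^2\bigr]\leq16\,\E[M_{NN}^2]=16\sigma^2n_z.
\end{equation}
The claim follows by summing over $z$ with Minkowski's inequality and (\ref{CS}).

\medskip\noindent
{\bf Proposition 4.} {\it Let $\nu$ be any probability measure on $\{0,1\}^N$, and let $\nu_U$ be the probability that all bonds of $U$ are native. For $x\geq0$,}
\begin{equation}
0\leq\log\sum_m\nu(m)\,\rme^{x\sum_cX_c(m)}-\max_U\,[x\,n(U)+\log\nu_U]\leq2\sqrt{pn}.
\end{equation}
{\it The maximum can be restricted to unions of contacts, and such a union has at most $p$ maximal intervals.}

\medskip\noindent
{\bf Proof of Proposition 4.} If $U$ is native, at least $n(U)$ contacts are formed. This gives the lower bound.

For the upper bound, group the configurations according to their set of formed contacts. If $U$ is the union of this set, exactly $n(U)$ contacts are formed, so the group contributes at most $\rme^{xn(U)}\nu_U$. If some contact of $\C_z$ is formed, the formed contacts of $\C_z$ are determined by their leftmost and rightmost ends. Hence there are at most $\prod_z(1+n_z^2)$ groups. Since $\log(1+y^2)\leq2\log(1+y)\leq2\sqrt y$, this number is at most $\rme^{2\sqrt{pn}}$ by (\ref{CS}).

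Finally, replacing $U$ with the union of the contacts it contains preserves $n(U)$ and does not decrease $\nu_U$. Each maximal interval of this union contains one of the $p$ bonds.

\medskip
We can now put these properties together. Define
\begin{equation}
f_N^*(\beta,q)\doteq-\log(1+\rme^{-q})-\int\Theta(\beta\mu r-\lambda)\,\rho_N(\rmd r).
\label{fstar}
\end{equation}

\noindent
{\bf Theorem 1.} {\it For every contact map, every $\beta$ and $q$, and every realization of the energies,}
\begin{equation}
|\log Z+Nf_N^*|\leq\beta W+2\sqrt{pn}+p\log(1+\rme^{-q}).
\end{equation}
{\it In particular, for $q\geq0$,}
\begin{equation}
\E\bigl[(\log Z+Nf_N^*)^2\bigr]^{1/2}\leq(4\beta\sigma+3)\sqrt{pn}.
\label{rate}
\end{equation}

\noindent
{\bf Proof of Theorem 1.} The definition of $W$ gives $|\log Z-\log\bar Z|\leq\beta W$. Let $\nu$ be the product measure under which each bond is native with probability $\rme^{-\lambda}$, so that $\nu_U=\rme^{-\lambda|U|}$ and
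\begin{equation}
\bar Z=(1+\rme^{-q})^N\sum_m\nu(m)\,\rme^{\beta\mu\sum_cX_c(m)}.
\end{equation}
For $\mu\geq0$, propositions 4 and 2 give the first claim. For $\mu<0$, the integral in (\ref{fstar}) vanishes. The last sum is then at most 1, and at least the probability $(1+\rme^{-q})^{-p}$ that the $p$ piercing bonds are unfolded. Inequality (\ref{rate}) follows from proposition 3 and $p\leq n$.

\medskip
Since $\sum_kr_k=n$, proposition 2 shows that all loads are equal exactly when no interval is denser in contacts than the whole chain. This is the case for the hairpin with $M$ contacts and $2M+1$ bonds, where $p=1$ and $r_k=M/(2M+1)$. The limit of (\ref{fstar}) is then $-\log(1+\rme^{-q})-\frac12\Theta(\beta\mu-2\lambda)$, which is the formula of \cite{Z}.

The order $\sqrt{pn}$ cannot be improved. Take $p$ consecutive hairpins with $M$ contacts each, with $\mu>0$ and $0<\sigma<\infty$, at the point $\beta\mu M=\lambda(2M+1)$. The integral in (\ref{fstar}) vanishes and $Z$ factorizes. In each hairpin, keep either the configurations with unfolded central bond or the native configuration. The central limit theorem gives, as $M\to\infty$,
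\begin{equation}
\fl\E[\log Z]+Nf_N^*\geq p\,\E\biggl[\Theta\biggl(\beta\sum_{i=1}^M(\epsilon_i-\mu)\biggr)\biggr]+p\log(1-\rme^{-\lambda})
\sim\beta\sigma\sqrt{\frac{pn}{2\pi}}.
\end{equation}

\section{Self-averaging and relevance of disorder}
\label{self}

This section shows that the free-energy is always self-averaging, and that the piercing number decides whether it feels the disorder.

\medskip\noindent
{\bf Theorem 2.} {\it Assume (\ref{sparse}), and let $P$ have a finite mean and not be a point mass. Then $N^{-1}\log Z+f_N\to0$ in $L^1$, and the following alternative holds.}
\begin{enumerate}
\item {\it If $p/N\to0$, then $f_N-f_N^*\to0$ and $\bar f_N-f_N^*\to0$ for all $\beta$ and $q$.}
\item {\it Otherwise, $\limsup_N(\bar f_N-f_N)>0$ for every $\beta$ and all sufficiently large $q$.}
\end{enumerate}

\noindent
{\bf Proof of Theorem 2.} Given $\delta>0$, truncation and recentring produce bounded i.i.d.\ energies $\epsilon_c'$ with mean $\mu$ and $\E|\epsilon_c-\epsilon_c'|\leq\delta$. Using them changes $\log Z$ by at most $\beta\kappa\delta N$ in $L^1$. For these energies, self-averaging follows from the Efron-Stein inequality and (i) follows from theorem 1. Letting $\delta\to0$ proves both statements in general.

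For (ii), pass to a subsequence on which $p\geq\alpha N$ with $\alpha>0$. Take $p$ disjoint contacts and keep every second one along the chain. The kept contacts remain disjoint when each is enlarged by its neighbouring bonds. Fewer than $\alpha N/4$ of them are longer than $4/\alpha$. Discarding these leaves a family $\mathcal{D}$ of at least $\alpha N/4$ contacts.

In the rest of the proof, $\langle\cdot\rangle$ refers to the pure model. Call $c\in\mathcal{D}$ {\it free} in $m$ if its neighbouring bonds are unfolded and $m$ is constant on $c$. A contact that is not free has a native bond in its enlargement, so at most $\sum_km_k$ contacts of $\mathcal{D}$ are not free. For $q>0$, Jensen's inequality and $\bar Z\geq1$ give
\begin{equation}
q\Bigl\langle\sum_km_k\Bigr\rangle\leq\log\frac{\bar Z(\beta,0)}{\bar Z(\beta,q)}\leq N(\log2+\beta|\mu|\kappa).
\end{equation}
Thus, for $q\geq8(\log2+\beta|\mu|\kappa)/\alpha$, the mean number of free contacts is at least $\alpha N/8$.

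Declare two configurations equivalent if one is obtained from the other by flipping all the bonds of some free contacts. The set of free contacts is constant on each class. A contact that meets a free contact $c$ without being contained in it is broken throughout the class. Therefore, given the class, the free contacts are formed independently, with probabilities $w_c$ determined by
\begin{equation}
\frac{w_c}{1-w_c}=\rme^{\beta\mu n(c)-q|c|}.
\end{equation}
The $w_c$ range over a finite subset of $(0,1)$ that does not depend on $N$. By strict convexity in $\epsilon_c$, there is $\eta>0$ such that
\begin{equation}
\E\bigl[\log\bigl(1-w_c+w_c\rme^{\beta(\epsilon_c-\mu)}\bigr)\bigr]\geq\eta\quad\mbox{for all }c\in\mathcal{D}.
\end{equation}

We now use Jensen's inequality twice: first to replace the energies outside $\mathcal{D}$ with $\mu$, and then to bring the average over classes outside the logarithm. Contacts of $\mathcal{D}$ that are not free have $X_c$ constant on the class, and their contribution has zero expectation. Hence
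\begin{equation}
\fl\E\biggl[\log\frac{Z}{\bar Z}\biggr]\geq\E\Bigl[\log\Bigl\langle\rme^{\beta\sum_{c\in\mathcal{D}}(\epsilon_c-\mu)X_c}\Bigr\rangle\Bigr]
\geq\Bigl\langle\sum_{c\ \mathrm{free}}\E\bigl[\log\bigl(1-w_c+w_c\rme^{\beta(\epsilon_c-\mu)}\bigr)\bigr]\Bigr\rangle.
\end{equation}
The right-hand side is at least $\eta\alpha N/8$, which proves (ii).

\medskip
Suppose that $p=o(N)$ and $\mu>0$. The loads lie in $[0,\kappa]$, so we may assume, up to a subsequence, that $\rho_N$ converges weakly to some $\rho$. The limit $f$ of $f_N$ is then (\ref{fstar}) with $\rho$ in place of $\rho_N$. By concavity in $q$, the mean fraction of native bonds converges to
\begin{equation}
\frac{\partial f}{\partial q}=\frac{1+\rme^q\rho(\{r:\beta\mu r>\lambda\})}{1+\rme^q}
\end{equation}
whenever $\lambda/(\beta\mu)$ is not an atom of $\rho$. So the melting curve is an affine image of the distribution function of the loads, and the first order transitions correspond exactly to the positive atoms of $\rho$.

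For example, the parallel sheet with contacts $\{i,\ldots,i+\ell\}$, $1\leq i\leq N-\ell$, has $p\leq N/\ell$ and all loads equal to $1-\ell/N$. It has a single first order transition as soon as $\ell\to\infty$, however slowly, with $\ell/N$ converging to a limit below 1. On the other hand, take $n$ nested contacts of lengths $2i+\lfloor i^2/n\rfloor$, $1\leq i\leq n$, on $3n$ bonds. By proposition 2, the integral in (\ref{fstar}) tends to $\frac13\max_{0\leq u\leq1}[(\beta\mu-2\lambda)u-\lambda u^2]$. Disorder is again irrelevant, but the chain folds continuously.

\section{Structures with short contacts}
\label{short}

By proposition 1, $p$ is extensive when short contacts have a positive density, as in a helix. I now show that the disorder then acts only through a local cost of folding.

Fix an integer $b\leq N$ and divide the chain into consecutive blocks of $b$ bonds, the last possibly shorter. Let $Z_B$ be the partition function of the block $B$ with the contacts it contains, and put
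\begin{equation}
\lambda_k=q+\frac{\E[\log Z_B]-\beta\mu\,n(B)}{|B|}\quad\mbox{for }k\in B.
\end{equation}
Call a contact {\it long} if $|c|>b^2$, and let $n_>(U)$ count the long contacts contained in $U$. Let $D$ be the number of contacts that are neither long nor contained in a block.

\medskip\noindent
{\bf Theorem 3.} {\it Assume (\ref{sparse}), $\mu\geq0$ and $\sigma<\infty$. There is $K=K(\beta,q,\kappa,P)$ such that}
\begin{equation}
\fl\E\biggl|\log Z-\sum_B\E[\log Z_B]-\max_U\Bigl[\beta\mu\,n_>(U)-\sum_{k\in U}\lambda_k\Bigr]\biggr|\leq K\Bigl(D+\frac{N}{\sqrt b}\Bigr).
\label{blocks}
\end{equation}
{\it For every $\delta>0$ there is $b_\delta$, independent of the map, such that if $N\geq b_\delta$ the right-hand side is at most $\delta N$ for some $b\leq b_\delta$.}

\medskip\noindent
{\bf Proof of Theorem 3.} Deleting the $D$ contacts costs at most $KD$ in $L^1$. The long contacts have piercing number $p'\leq N/b^2$. By proposition 3, replacing their energies with $\mu$ costs at most $KN/b$. Next, apply proposition 4 to the long contacts, with $\nu$ the product of the Gibbs measures of the blocks. Up to a further error $KN/b$, the logarithm of the partition function becomes
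\begin{equation}
\sum_B\log Z_B+\max_U\,[\beta\mu\,n_>(U)+\log\nu_U].
\end{equation}

Put $\Lambda_B=-\log\nu_B=\log Z_B+q|B|-\beta\sum_{c\subseteq B}\epsilon_c$. Then $\Lambda_B\geq0$ and $\E[\Lambda_B]=\sum_{k\in B}\lambda_k\leq Kb$. In particular $\lambda_k\geq0$, so the maximum in (\ref{blocks}) can also be restricted to unions $U$ of long contacts. Such a $U$ covers at most $2p'$ blocks partially.

Both $-\log\nu_U$ and $\sum_{k\in U}\lambda_k$ are sums over blocks. A block inside $U$ contributes $\Lambda_B$ and $\E[\Lambda_B]$ respectively. A partially covered block contributes numbers in $[0,\Lambda_B]$ and $[0,\E[\Lambda_B]]$. Thus, uniformly in such $U$,
\begin{equation}
\Bigl|\log\nu_U+\sum_{k\in U}\lambda_k\Bigr|\leq\sum_B|\Lambda_B-\E[\Lambda_B]|+2p'Kb.
\end{equation}
By the Efron-Stein inequality, $\Lambda_B$ and $\log Z_B$ have standard deviation at most $\beta\sigma\sqrt{\kappa b}$. Since there are at most $2N/b$ blocks, (\ref{blocks}) follows.

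For the last claim, at most $b^{2/3}N/b$ contacts of length at most $b^{1/3}$ cross a block boundary. The other contacts counted by $D$ have length in $(b^{1/3},b^2]$. These ranges are disjoint for $b=b_0^{6^i}$, $0\leq i<J$, so one of them contains at most $\kappa N/J$ contacts. It suffices to take $b_0$ and $J$ large.

\medskip
Theorem 3 gives a closed expression when the short contacts are homogeneous. Let a {\it helical backbone} consist of all the intervals whose length belongs to a fixed set of $s$ integers larger than 1. Joining two backbones changes $\E[\log Z]$ by a bounded amount, so the limit $\phi(\beta,q)$ of $N^{-1}\E[\log Z]$ exists for the backbone alone.

\medskip\noindent
{\bf Corollary.} {\it Assume (\ref{sparse}), $\mu>0$ and $\sigma<\infty$. Let $\C$ be the disjoint union of a helical backbone and a map $\C_0$ with piercing number $o(N)$, whose load distribution converges to $\rho$. Then $f_N$ converges to}
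\begin{equation}
f(\beta,q)=-\int\max\{\phi(\beta,q),\,\beta\mu(r+s)-q\}\,\rho(\rmd r).
\label{helix}
\end{equation}
{\it For every $\beta$, each atom $r>0$ of $\rho$ produces a jump of $\partial f/\partial q$, whatever the strength of the disorder.}

\medskip\noindent
{\bf Proof of the Corollary.} Fix a large $b$. By proposition 1, only $o(N)$ contacts of $\C_0$ are not long, and deleting them changes $\E[\log Z]$ and the maximum of proposition 2 by $o(N)$. After the deletion $D\leq KN/b$, and all complete blocks are copies of the backbone. Their common value of $\lambda_k$ tends to $\lambda^*\doteq\phi+q-\beta\mu s\geq0$ as $b\to\infty$. Let $N\to\infty$ and then $b\to\infty$ in (\ref{blocks}). Proposition 2 gives $f=-\phi-\int\Theta(\beta\mu r-\lambda^*)\rho(\rmd r)$, which is (\ref{helix}).

The function $\lambda^*$ is convex in $q$, and tends to infinity as $q\to\infty$ because $\phi\geq0$. Unfolding a bond $k$ multiplies the weight of a configuration by at most $\exp(q+\beta\sum_{c\ni k}|\epsilon_c|)$. Hence, with $k$ in the bulk of the backbone,
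\begin{equation}
0\leq\lambda^*\leq\E\bigl[\log\bigl(1+\rme^{q+\beta\sum_{c\ni k}|\epsilon_c|}\bigr)\bigr],
\end{equation}
which vanishes as $q\to-\infty$. So $\lambda^*$ crosses each level $\beta\mu r>0$ once, with positive one-sided slopes, and $\max\{\lambda^*,\beta\mu r\}$ has a corner there. The integrands in (\ref{helix}) are all convex in $q$, so the corner due to an atom cannot be cancelled.

\section{The order of the transition}
\label{order}

In the corollary, a positive density of contacts has diverging length. This section asks how far that density can be reduced before the transition is rounded. From now on $P$ is Gaussian. The relevant quantity is
\begin{equation}
\tau(L)=\limsup_{N\to\infty}\frac1N\sum_{c\in\C}\min\{1,|c|/L\},
\end{equation}
which measures the density of contacts lost when the chain is cut every $L$ bonds.

\medskip\noindent
{\bf Theorem 4.} {\it Assume (\ref{sparse}), $\sigma>0$ and $\liminf_{L\to\infty}\sqrt L\,\tau(L)=0$. Then, for every $q$, any subsequential limit $f$ of $f_N$ is differentiable in $\beta>0$. That is, there is no latent heat.}

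\medskip\noindent
{\bf Proof of Theorem 4.} Divide the chain along a grid of spacing $L$. Averaging over the $L$ shifts shows that some grid cuts at most $\sum_c\min\{1,|c|/L\}$ contacts. For this grid,
\begin{equation}
\Bigl|f_N+\frac1N\sum_B\psi_B\Bigr|\leq K\tau(L)+o(1),\qquad\psi_B(\beta)\doteq\E[\log Z_B].
\end{equation}
We have $\beta\psi_B'=\E[u]$, where $u=\sum_{c\subseteq B}\beta\epsilon_c\langle X_c\rangle$ depends on $\beta$ only through the variables $\beta\epsilon_c$. Write $\epsilon_c=\mu+\sigma\gamma_c$ and differentiate the Gaussian density of these variables:
\begin{equation}
(\beta\psi_B')'=\frac1\beta\,\E\biggl[u\sum_{c\subseteq B}\Bigl(\gamma_c^2-1+\frac\mu\sigma\gamma_c\Bigr)\biggr].
\end{equation}
The terms of the sum are independent and centred, and $|u|\leq\beta\sum_{c\subseteq B}|\epsilon_c|$. The Cauchy-Schwarz inequality therefore gives $\psi_B''\leq Kn(B)^{3/2}\leq K|B|\sqrt L$.

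Let $J\geq0$ be the jump of the derivative of the convex function $-f$ at $\beta$. For small $h>0$,
\begin{equation}
Jh\leq2f(\beta)-f(\beta+h)-f(\beta-h)\leq K\bigl[h^2\sqrt L+\tau(L)\bigr].
\end{equation}
Taking $h=\delta/\sqrt L$ and letting $L\to\infty$ along a suitable sequence, we find $J\leq K\delta$ for every $\delta>0$.

\medskip
To show that the exponent $1/2$ is sharp, consider a binary tree of hairpins. Fix $0<\zeta<1$ and put $a_j=\lceil2^{\zeta j}\rceil$. Let $\mathcal{T}_0$ be a single bond. The {\it core} of $\mathcal{T}_j$ consists of two consecutive copies of $\mathcal{T}_{j-1}$. Its {\it stem} consists of $a_j$ further bonds on each side and of $a_j$ contacts, the $i$th being the core extended by $i$ bonds on each side. Then $\mathcal{T}_j$ has $n_j=2n_{j-1}+a_j=O(2^j)$ contacts and $2^j+2n_j$ bonds. Condition (\ref{sparse}) holds with $\kappa=1$, and $\tau(L)$ is of order $L^{\zeta-1}$.

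Assume $\mu>0$ and $q>0$. Dividing the partition function of $\mathcal{T}_j$ by the weight of the native configuration gives
\begin{equation}
R_j=\sum_m\exp\biggl[-\beta\sum_c\epsilon_c(1-X_c)+q\sum_k(1-m_k)\biggr]\geq1.
\label{R}
\end{equation}
Put $Y_j=\log R_j$ and $y_j=\E[Y_j]$. Removing the stem shows that $|y_j-2y_{j-1}|\leq Ka_j$. Hence the convex function $F(\beta)\doteq\lim_j2^{-j}y_j\geq0$ exists, and
\begin{equation}
|2^{-j}y_j-F|\leq K2^{(\zeta-1)j}.
\label{Ferr}
\end{equation}
Up to a positive factor, $F$ is the amount by which the free-energy lies below that of the native configuration. The folding point is $\beta_c=\inf\{\beta:F(\beta)=0\}$.

Let $t=\beta\mu-2\lambda$. Jensen's inequality and (\ref{R}) give $y_j\geq\lambda(2^j+2n_j)-\beta\mu n_j=\lambda2^j-tn_j$. Consequently, if $\beta_c$ is finite, then $t>0$ at $\beta_c$.

Let $\Xi_j$ be the contribution to $R_j$ of the configurations with native core. With $Y_{j-1}$ and $Y_{j-1}'$ referring to the two halves of the core, set
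\begin{equation}
\fl\Gamma_j=\beta\sum_{c\in\mathrm{stem}}\epsilon_c-2\lambda a_j,\qquad V_j=Y_{j-1}+Y_{j-1}'-\Gamma_j,\qquad v_j=\E[V_j]=2y_{j-1}-ta_j.
\end{equation}

\noindent
{\bf Proposition 5.} {\it We have $R_j=\rme^{V_j}-\rme^{-\Gamma_j}+\Xi_j$, $\Xi_j\geq1$ and $R_j\geq\rme^{V_j}/2$. If $t>0$, then}
\begin{equation}
\fl e_j\doteq\E|V_j-v_j|+\E[\log(2\Xi_j)]\leq\beta\sigma\bigl(\sqrt{n_j}+2\sqrt{a_j}\bigr)+\log(2a_j+2).
\label{ej}
\end{equation}
{\it If, in addition, $e_j\leq ta_j/4$ for all $j\geq j_0$ and $v_j\leq ta_j/4$ for some $j\geq j_0$, then $F=0$.}

\medskip\noindent
{\bf Proof of Proposition 5.} If the core is not native, all the stem contacts are broken, and summing over the stem bonds yields the factor $\rme^{-\Gamma_j}$. This proves the recursion. The native configuration gives $\Xi_j\geq1$. The configurations whose innermost left stem bond is unfolded give $\Xi_j\geq\rme^{-\Gamma_j}/(1+\rme^{-q})\geq\rme^{-\Gamma_j}/2$. Since $\rme^{-\Gamma_j}\leq\rme^{V_j}$, we get $R_j\geq\rme^{V_j}/2$.

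Let $S_i$ be the sum of $\epsilon_c-\mu$ over the $i$ outermost stem contacts. The configurations with native core in which exactly these contacts are broken contribute at most $\rme^{-ti-\beta S_i}$. Hence $\Xi_j\leq(a_j+1)\exp(\beta\max_i|S_i|)$. Doob's inequality for $S_i$ and the Efron-Stein inequality for $V_j$ now give (\ref{ej}).

Finally, $R_j\leq2\Xi_j\rme^{\Theta(V_j)}$, so $y_j\leq\Theta(v_j)+e_j$. If $v_j$ and $e_j$ are at most $ta_j/4$, then $y_j\leq ta_j/2$ and $v_{j+1}\leq0$. By induction $y_i\leq ta_i/2$ for all $i\geq j$, and so $F=0$.

\medskip\noindent
{\bf Theorem 5.} {\it For the tree of hairpins, $\beta_c$ is finite if $\sigma/\mu$ is small enough. Whenever $\beta_c$ is finite, the derivative of $F$ is discontinuous at $\beta_c$ if and only if $\sigma=0$ or $\zeta>1/2$.}

\medskip\noindent
{\bf Proof of Theorem 5.} {\it Finiteness of $\beta_c$.} If $\sigma=0$ and $\beta\mu$ is large, proposition 5 applies with $j=j_0=1$ and gives $F=0$. If $\sigma>0$, then $\E[R_j]$ is the pure $R_j$ with $\beta\mu$ replaced by $\beta\mu-\beta^2\sigma^2/2$. At $\beta=\mu/\sigma^2$ this number equals $\mu^2/(2\sigma^2)$. When it is large enough, Jensen's inequality gives $F=0$.

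{\it The case $\sigma=0$ or $\zeta>1/2$.} Choose $\beta_0<\beta_c$ such that $t>0$ on $[\beta_0,\beta_c]$. By (\ref{ej}), $e_j/a_j$ decays exponentially. So there is $j_0$ such that, throughout this interval,
\begin{equation}
\sum_{j\geq j_0}\Bigl(\rme^{-ta_j/8}+\frac{8e_j}{ta_j}\Bigr)\leq\frac12.
\label{sum}
\end{equation}
In particular, $e_j\leq ta_j/4$ for $j\geq j_0$. Let $\beta_0\leq\beta<\beta_c$. Since $F(\beta)>0$, proposition 5 implies $v_j>ta_j/4$ for all $j\geq j_0$.

The core of $\mathcal{T}_j$ is native with thermal probability $\pi_j=\Xi_j/R_j\leq2\Xi_j\rme^{-V_j}$. This is at most $\rme^{-ta_j/8}$ unless $|V_j-v_j|+\log(2\Xi_j)>ta_j/8$. By Markov's inequality, $\E[\pi_j]$ is therefore bounded by the $j$th term of (\ref{sum}).

Let $u_j$ be the thermal and quenched average of the fraction of copies of $\mathcal{T}_{j_0}$ inside $\mathcal{T}_j$ that are entirely native. Given that the core is not native, its law is the product of the Gibbs measures of its halves with the native configuration removed. Removing this configuration can only lower the mean fraction. Hence $u_j\leq\E[\pi_j]+u_{j-1}$ for $j>j_0$, and also $u_{j_0}\leq\E[\pi_{j_0}]$. By (\ref{sum}), $u_j\leq1/2$, so the mean number of unfolded bonds is at least $2^{j-j_0-1}$.

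Now $Y_j$ is the thermal average of the exponent in (\ref{R}) plus the entropy of the Gibbs measure, which is nonnegative. It follows that
\begin{equation}
\beta\frac{\rmd y_j}{\rmd\beta}\leq y_j-q\,2^{j-j_0-1}.
\end{equation}
Divide by $\beta^22^j$, integrate up to $\beta_c$ and let $j\to\infty$. We obtain
\begin{equation}
F(\beta)\geq q\,2^{-j_0-1}(1-\beta/\beta_c)\quad\mbox{for }\beta_0\leq\beta\leq\beta_c.
\end{equation}
Since $F\geq0$ and $F(\beta_c)=0$, the derivative jumps at $\beta_c$.

{\it The case $\sigma>0$ and $\zeta\leq1/2$.} Theorem 4 covers $\zeta<1/2$, and the following argument also covers the marginal value. Define
\begin{equation}
A_j^\pm=2^{-j}\sum_c\Theta(\pm\beta\epsilon_c)\langle1-X_c\rangle\geq0,
\end{equation}
so that $\beta\,\rmd Y_j/\rmd\beta=2^j(A_j^--A_j^+)$. I first show that these variables are self-averaging at $\beta_c$.

Fix a sign and omit it. Let $\bar A_j$ be the average of the two independent copies of $A_{j-1}$ associated with the halves of the core. No contact of the core is broken when the core is native, so
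\begin{equation}
A_j\leq\frac{\rme^{V_j}}{R_j}\,\bar A_j+2^{-j}\beta\sum_{c\in\mathrm{stem}}|\epsilon_c|.
\end{equation}
By proposition 5, the ratio $\rme^{V_j}/R_j$ is at most 2, and it is at most 1 if $\Gamma_j\geq0$. The event $\Gamma_j<0$ is independent of $\bar A_j$, and has probability at most $K/a_j$ because $t>0$. Moreover, $\E[\bar A_j]\leq K$. Hence $\sum_j\E[\Theta(A_j-\bar A_j)]<\infty$.

The partial sums of $\E[A_j-\bar A_j]=\E[A_j]-\E[A_{j-1}]$ are bounded below, so $\sum_j\E|A_j-\bar A_j|<\infty$ as well. Thus $\E[A_j]$ converges to a constant $A_\infty$. Also, for $i<j$, the $L^1$ distance between $A_j$ and an average of $2^{j-i}$ independent copies of $A_i$ is at most the tail of this series beyond $i$. By the law of large numbers, $A_j\to A_\infty$ in $L^1$. The convergence also holds in $L^2$, since $A_j$ is bounded in $L^4$.

Now fix $x>0$ and let $h=x2^{-j/2}$. The variables $A_j^\pm$ depend on $\beta$ only through the Gaussian vector $(\beta\epsilon_c)_c$. The density of its law at $\beta_c\pm h$ with respect to its law at $\beta_c$ has second moment $(1+O(h^2))^{n_j}$, which is bounded as $j\to\infty$. By the Cauchy-Schwarz inequality, $\E[A_j^+]$ and $\E[A_j^-]$ have the same limits at $\beta_c\pm h$ as at $\beta_c$. Therefore $y_j'(\beta_c+h)-y_j'(\beta_c-h)=o(2^j)$.

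Let $J$ be the jump of $F'$ at $\beta_c$. Convexity and (\ref{Ferr}) give
\begin{equation}
\fl J\leq\frac{F(\beta_c+h)+F(\beta_c-h)-2F(\beta_c)}{h}\leq\frac{y_j'(\beta_c+h)-y_j'(\beta_c-h)}{2^j}+\frac Kx,
\end{equation}
with $K$ independent of $x$ for large $j$. Letting $j\to\infty$ and then $x\to\infty$ yields $J=0$.

\section{Conclusions}
\label{conclusions}

The insensitivity of the $\beta$-hairpin to disorder has a geometric origin: all of its contacts pass through one bond. The same insensitivity holds precisely for the structures whose contacts can all be broken by unfolding a vanishing fraction of the bonds. For these structures the quenched free-energy is given by (\ref{fstar}), where the structure enters only through the distribution of its loads. The transition may be two-state, proceed in several steps, or be continuous.

When short contacts have a positive density, disorder changes the free-energy. Theorem 3 then reduces its calculation to finite blocks, and formula (\ref{helix}) shows that a helical backbone does not remove the first order transitions due to long contacts. The tree of hairpins with $\zeta\leq1/2$ behaves differently. Its pure transition is of first order, yet arbitrarily weak Gaussian disorder rounds it.

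The results on rounding are proved for Gaussian energies only. They also do not decide the order of the transition for every structure that violates the hypothesis of theorem 4, since the arrangement of the contacts then matters as well as their lengths.

\end{document}
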